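\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}}

\begin{document}

\title{\textbf{$L^{p}$ estimates for spherical maximal functions on stratified groups of step three and higher}\footnote{\emph{Mathematics Subject Classification}: 42B25, 42B20, 43A80. \emph{Key words and phrases}: maximal function, spherical means, stratified group, degenerate curvature, local smoothing.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Nevo--Thangavelu maximal function, formed with the spheres in the first layer of a stratified Lie group of rank $d$. On groups of step two with $d\ge3$ it is bounded on $L^p$ exactly when $p>d/(d-1)$, by [M\"uller--Seeger, Israel J. Math., 2004], [Narayanan--Thangavelu, Israel J. Math., 2004] and [Ryu--Seeger, Adv. Math., 2024]. We show that this theorem does not extend to higher step, and we find what replaces it in step three for $d\ge9$. On every such group the maximal function is bounded for $p>3/2$, and on the free group this range is sharp. In step $s$ the free group requires $p\ge2-1/(s-2)$, and in rank two no exponent below $3$ works for all steps. The positive result is obtained by freezing variables and estimating a family of oscillatory integral operators whose curvature may vanish completely.
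\end{abstract}

\section{Introduction}
Let $d\ge2$ and let $\sigma$ be the rotation invariant probability measure on $S^{d-1}$. The operator
\begin{equation}\label{euclid}
f\longmapsto\sup_{t>0}\left|\int_{S^{d-1}}f(x+t\omega)\,d\sigma(\omega)\right|
\end{equation}
is bounded on $L^p(\R^d)$ precisely when $p>d/(d-1)$. This is a theorem of Stein \cite{St} for $d\ge3$ and of Bourgain \cite{Bo} for $d=2$.

The operator has a natural analogue on a stratified group, that is, on a simply connected Lie group $G$ with Lie algebra $\mathfrak g=V_1\oplus\cdots\oplus V_s$, where $[V_1,V_i]=V_{i+1}$, $V_s\neq0$ and $V_{s+1}=0$. The number $s$ is the step and $d=\dim V_1$ is the rank. Fix any inner product on $V_1$, identify $V_1$ with $\R^d$, and put
\begin{equation}\label{defM}
A_tf(g):=\int_{S^{d-1}}f(g\exp(t\omega))\,d\sigma(\omega),\qquad \M f(g):=\sup_{t>0}|A_tf(g)|.
\end{equation}
The means $A_t$ arise from $A_1$ through the nonisotropic dilations of $G$, which multiply $V_i$ by $t^i$. We say that $\M$ is bounded on $L^p$ if $\|\M f\|_p\le C\|f\|_p$ for $f\in C_0^\infty(G)$.

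Nevo and Thangavelu \cite{NeT} introduced $\M$ on the Heisenberg groups and bounded it for $d\ge4$ in a range that was not sharp. The Euclidean range $p>d/(d-1)$ was then reached by Narayanan--Thangavelu \cite{NaT} and by M\"uller--Seeger \cite{MS}, who also covered the M\'etivier groups. After work of Liu--Yan \cite{LY} on some degenerate groups, Ryu--Seeger \cite{RS} obtained the same range on all groups of step two with $d\ge3$. For radial functions on the Heisenberg group of rank two, see Beltran--Guo--Hickman--Seeger \cite{BGHS}. Perturbations of the means on two-step groups, under which the bounds need not be stable, are treated in \cite{RS2,Ry}; see also \cite{Ki} for recent work on spherical averages on nilpotent groups. In arbitrary step, Govindan Sheri--Hickman--Wright \cite{GHW} developed an $L^p$ theory for lacunary suprema.

These results raise the question whether $p>d/(d-1)$ is the correct range on every stratified group. We know of no earlier bound for $\M$, with any $p<\infty$, on a group of step at least three. We answer the question in the negative in every rank, and we determine the sharp range in step three when $d\ge9$. The results are stated in subsections \ref{sub1} and \ref{sub2}. Throughout, $F_{d,s}$ denotes the free nilpotent group of rank $d$ and step $s$.

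\subsection{Main theorems for groups of step three}\label{sub1}

\begin{thm}\label{upper}
Let $G$ be a stratified group of step three and rank $d$. Suppose that $d\ge9$, or that $V_1$ contains four linearly independent commuting vectors. Then for $3/2<p\le\infty$,
\begin{equation}\label{main}
\|\M f\|_{L^p(G)}\le C_{d,p}\|f\|_{L^p(G)},\qquad f\in C_0^\infty(G).
\end{equation}
If only $d\ge6$ is assumed, then \eqref{main} holds for $5/3<p\le\infty$.
\end{thm}

Write $x=(x_1,x')\in\R\times\R^{d-1}$. Let $E_d$ be the stratified group whose Lie algebra is generated by the vector fields
\begin{equation}\label{engel}
X_1=\partial_{x_1}+|x'|^2\partial_u,\qquad X_i=\partial_{x_i}\quad(2\le i\le d)
\end{equation}
on $\R^{d+1}$, taken as an orthonormal basis of $V_1$. This is a group of Engel type. It has step three and dimension $2d$.

\begin{thm}\label{lower}
Let $d\ge3$ and $1\le p\le3/2$. Then $\M$ is unbounded on $L^p(E_d)$, and on $L^p(F_{d,s})$ for every $s\ge3$.
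\end{thm}

The fields $X_2,\dots,X_d$ commute, so the two theorems have the following consequence.

\begin{cor}\label{sharp}
Let $G=F_{d,3}$ with $d\ge9$, or $G=E_d$ with $d\ge5$. Then $\M$ is bounded on $L^p(G)$ if and only if $p>3/2$.
\end{cor}

\begin{rem}
In step one and step two the critical exponent tends to $1$ as the rank grows. In Corollary \ref{sharp} it stays equal to the exponent of \eqref{euclid} in $\R^3$.
\end{rem}

We view the problem as one of degenerating curvature, as in the work of Li and Wang \cite{LW} on nonisotropic dilations of curves and surfaces. They meet a family of Fourier integral operators whose curvature has no uniform lower bound. They keep the size of the curvature explicit in their estimates, and they pay for the degenerate members of the family with the smallness of the part of the curve that produces them. For surfaces, they freeze a variable and integrate the resulting bounds over it. Our argument runs as follows.

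(i) Fourier transforms in $V_2\oplus V_3$ and in $t^2$ lead to oscillatory integral operators on $\R^d$ with cubic phases, whose coefficients may be arbitrarily large. We find a subspace $W$ on which the cubic part vanishes, and we freeze the variables in $W^\perp$. Each frozen operator has a quadratic phase, so its curvature is a single matrix $C$.

(ii) The matrix $C$ can be zero. We bound each frozen operator in terms of $C$, and we show that the frozen parameters for which $C$ is small form a thin set.

(iii) Step (ii) does not suffice even for an $L^2$ bound. The missing local smoothing comes from almost orthogonality between different frequencies dual to $t^2$. An algebraic identity makes this orthogonality independent of $C$.

Theorem \ref{upper} is reduced to an oscillatory estimate in Section 2, and that estimate is proved in Section 3. Section 4 contains the counterexamples.

\subsection{Main theorems for groups of higher step}\label{sub2}
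The range shrinks further as the step grows.

\begin{thm}\label{higher}
{\rm(a)} Let $d\ge3$ and $s\ge4$. If $\M$ is bounded on $L^p(F_{d,s})$, then
\[
p\ge2-\frac1{s-2}.
\]
{\rm(b)} For every $p<3$ there is an $s$ such that $\M$ is unbounded on $L^p(F_{2,s})$.
\end{thm}

\begin{cor}
For every $d\ge2$ there are a stratified group of rank $d$ and an exponent $p>d/(d-1)$ for which $\M$ is unbounded on $L^p$. When $d\ge4$ this happens in step three, which by \cite{RS} is the least possible step.
\end{cor}

\begin{rem}
We do not determine the critical exponent of $F_{d,3}$ for $d\le8$, and we prove no upper bounds in step four or higher.
\end{rem}

\section{Proof of Theorem \ref{upper}}
For $y\in V_1$ put $U(y)f(g):=f(g\exp y)$. This operator is unitary on $L^2(G)$ and $U(y)^*=U(-y)$, so each $A_t$ is self-adjoint.

The ideal $\mathfrak n=V_2\oplus V_3$ is abelian. We use the coordinates $(x,u)\mapsto\exp u\exp x$, with $x\in V_1$ and $u\in\mathfrak n$, in which Haar measure is $dx\,du$. By the Baker--Campbell--Hausdorff formula, right multiplication by $\exp y$ sends $(x,u)$ to
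\[
\Bigl(z,\ u+\tfrac12[x,z]+\tfrac16[x+z,[x,z]]\Bigr),\qquad z=x+y.
\]
For $\lambda\in\mathfrak n^*$ let $f^\lambda(x)=\int e^{-i\lambda(u)}f(x,u)\,du$. Then
\begin{equation}\label{rep}
(U(y)f)^\lambda(x)=e^{i\Phi(x,x+y)}f^\lambda(x+y),
\end{equation}
where
\begin{equation}\label{Phi}
\Phi(x,z)=b(x,z)+c(x+z,x,z),
\end{equation}
with $b(x,z)=\frac12\lambda([x,z])$ and $c(w,x,z)=\frac16\lambda([w,[x,z]])$. The bilinear form $b$ is antisymmetric, and the trilinear form $c$ satisfies
\begin{equation}\label{jacobi}
c(w,x,z)=-c(w,z,x),\qquad c(w,x,z)+c(x,z,w)+c(z,w,x)=0.
\end{equation}

We shall twice use the following localization. Let $L$ be a linear operator, possibly vector valued, which commutes with left translations. Suppose that $Lf(x,u)$ depends only on the values $f(z,\cdot)$ with $|z-x|\le R$. Then
\begin{equation}\label{loc}
\|L\|_{2\to2}\le(R+1)^{d/2}\,\|\mathbf 1_{\{|x|\le1\}}L\|_{2\to2}.
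\end{equation}
Indeed, left translation by $\exp w$ shifts $x$ by $w$. Hence the integral of $|Lf|^2$ over $\{|x-w|\le1\}$ is at most $\|\mathbf 1_{\{|x|\le1\}}L\|^2$ times the integral of $|f|^2$ over $\{|x-w|\le R+1\}$, and we integrate in $w\in\R^d$.

The first lemma supplies the subspace $W$. That real forms of odd degree vanish on large subspaces goes back to Birch \cite{Bi}. We use the method of characteristic classes, as in Dol'nikov--Karasev \cite{DK}.

\begin{lem}\label{null}
Let $c$ be a real trilinear form on $\R^d$ satisfying \eqref{jacobi}. Suppose that $k=3$ and $d\ge6$, or that $k=4$ and $d\ge9$. Then $c$ vanishes on $W\times W\times W$ for some subspace $W$ of dimension $k$.
\end{lem}

\begin{proof}
By \eqref{jacobi} it is enough to find unit vectors $v_1,\dots,v_k$ such that
\begin{gather*}
v_i\cdot v_j=0\quad(i<j),\qquad c(v_i,v_i,v_j)=0\quad(i\ne j),\\
c(v_i,v_j,v_l)=c(v_j,v_l,v_i)=0\quad(i<j<l).
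\end{gather*}
Each of these functions is even or odd in each vector. Together they form a section of a direct sum of real line bundles over $(\R P^{d-1})^k$.

The mod $2$ cohomology ring of this space is $\mathbb F_2[t_1,\dots,t_k]/(t_1^d,\dots,t_k^d)$. A function that is odd exactly in the vectors $v_i$, $i\in I$, is a section of the line bundle with first Stiefel--Whitney class $\sum_{i\in I}t_i$. The top Stiefel--Whitney class of the direct sum is therefore
\[
(t_1\cdots t_k)^{k-1}\,\Delta\,\Pi^2,\qquad \Delta=\prod_{i<j}(t_i+t_j),\quad \Pi=\prod_{i<j<l}(t_i+t_j+t_l).
\]
If this class is nonzero, then every section has a zero \cite[\S4]{MiS}.

Modulo $2$, $\Delta$ is the Vandermonde determinant, that is, the sum of the monomials whose exponents are a permutation of $0,\dots,k-1$. For $k=3$ we have $\Pi^2=t_1^2+t_2^2+t_3^2$. The coefficient of $t_1^3t_2^2$ in $\Delta\Pi^2$ is then $1$, so the class contains $t_1^5t_2^4t_3^2$. It is nonzero for $d\ge6$.

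For $k=4$, the monomials in $\Pi$ of the shapes $t_1^3t_2$, $t_1^2t_2^2$, $t_1^2t_2t_3$ and $t_1t_2t_3t_4$ have integer coefficients $1,2,4$ and $9$. Thus, modulo $2$,
\[
\Pi^2=\sum_{i\ne j}t_i^6t_j^2+(t_1t_2t_3t_4)^2.
\]
The coefficient of $t_1^5t_2^4t_3^3t_4^2$ in $\Delta\Pi^2$ is $1$, so the class contains $t_1^8t_2^7t_3^6t_4^5$. It is nonzero for $d\ge9$.
\end{proof}

The main estimate is the following theorem, which is proved in Section 3.

\begin{thm}\label{osc}
Let $k\in\{3,4\}$, $d>k$ and $a\in C_0^\infty(\R^{2d})$. Let $\Phi$ be as in \eqref{Phi}, with $b$ antisymmetric and $c$ satisfying \eqref{jacobi}. Suppose that $c$ vanishes on $W\times W\times W$ for a subspace $W$ of dimension $k$. Put
\begin{equation}\label{Tnu}
T_\nu f(x):=\int_{\R^d}e^{i(\nu|x-z|^2+\Phi(x,z))}a(x,z)f(z)\,dz.
\end{equation}
Then for $\mu\ge2$,
\begin{equation}\label{oscest}
\int_{\mu\le|\nu|\le2\mu}\|T_\nu f\|_2^2\,d\nu\le C\mu^{-k/2}(\log\mu)^3\|f\|_2^2,
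\end{equation}
where $C$ depends only on $d$ and $a$.
\end{thm}

Take $k=4$ for the first assertion of Theorem \ref{upper} and $k=3$ for the second. For every $\lambda$ a suitable $W$ exists, either by Lemma \ref{null} or as the span of the commuting vectors. In the latter case $d\ge5$, since $G$ is not abelian. We must prove \eqref{main} for $p>1+2/k$. Fix $1/2<\alpha<k/4$.

Choose $\chi\in C_0^\infty((0,\infty))$ equal to $1$ on $[e^{-2},e^4]$, and put $H(\tau)=\chi(\tau)A_{\sqrt\tau}f$. In polar coordinates,
\[
\int e^{i\nu\tau}H(\tau)\,d\tau=c_d\int_{\R^d}e^{i\nu|y|^2}\chi(|y|^2)|y|^{2-d}\,U(y)f\,dy.
\]
After we insert a smooth cutoff in $x$ and use \eqref{rep}, the right side takes the form \eqref{Tnu} with a fixed amplitude. We apply \eqref{loc}, Theorem \ref{osc} and Plancherel's theorem in $\lambda$, and we sum over dyadic $\mu$. This shows that the norm of $H$ in the Sobolev space $W^{\alpha,2}(\R;L^2(G))$ is $O(\|f\|_2)$.

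For $|h|\le1$, consider the map $H\mapsto H(e^{2h}\,\cdot)-H$ with values in $L^2([1,e^2];L^2(G))$. It has norm $O(1)$ on $L^2$ and norm $O(|h|)$ on $W^{1,2}$. By interpolation,
\begin{equation}\label{modulus}
\int_l^{l+1}\|A_{e^{\rho+h}}f-A_{e^\rho}f\|_2^2\,d\rho\lesssim|h|^{2\alpha}\|f\|_2^2
\end{equation}
for $l=0$. By the dilations of $G$, the same bound holds for every $l\in\mathbb Z$.

Let $\phi\in C_0^\infty([-1,1])$ be real with integral $1$, and put $\psi(h)=\phi(h)-\frac12\phi(h/2)$. Define
\[
B_{0,\rho}:=\int\phi(h)A_{e^{\rho+h}}\,dh,\qquad B_{j,\rho}:=\int2^j\psi(2^jh)A_{e^{\rho+h}}\,dh\quad(j\ge1),
\]
and $\M_jf:=\sup_{\rho\in\R}|B_{j,\rho}f|$. Then $\M f\le\sum_{j\ge0}\M_jf$. Moreover,
\[
\M_jf(g)\lesssim2^j\int_{S^{d-1}}\sup_{R>0}\frac1R\int_0^R|f(g\exp(t\omega))|\,dt\,d\sigma(\omega).
\]
Each flow $g\mapsto g\exp(t\omega)$ preserves Haar measure, so the maximal ergodic theorem gives
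\begin{equation}\label{Lr}
\|\M_jf\|_r\le C_r2^j\|f\|_r,\qquad1<r\le\infty.
\end{equation}

For the $L^2$ bound we have to add up the scales $l$ in \eqref{modulus}. We use two standard facts about polynomials.

\begin{lem}[Propositions 2.1 and 2.2 in \cite{SW}]\label{vdc}
Let $P$ be a real polynomial of degree at most $m$ on $\R^d$, and let $\|P\|$ be the sum of the moduli of its nonconstant coefficients. On a fixed ball $B$,
\[
\Bigl|\int_Be^{iP}\varphi\Bigr|\lesssim\|P\|^{-1/m}\|\varphi\|_{C^1},\qquad|\{x\in B:|P(x)|\le\varepsilon\}|\lesssim(\varepsilon/\|P\|)^{1/m}.
\]
\end{lem}

The next lemma is a form of the smoothing principle of Christ \cite{Ch}. In step three it has a short proof.

\begin{lem}\label{holder}
Let $K\in C^1(\R^d)$ be supported in $\{|y|\le3\}$, and put $U(K)=\int K(y)U(y)\,dy$. Then for $w\in V_1$ with $|w|\le3$,
\[
\|U(K)(U(w)-I)\|_{2\to2}\lesssim|w|^{1/9}\|K\|_{C^1}.
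\]
\end{lem}

\begin{proof}
Assume $\|K\|_{C^1}=1$. By \eqref{loc} and \eqref{rep} we may fix $\lambda$ and restrict to $|x|\le1$. Let $\Lambda$ be the largest modulus of a coefficient of $\Phi$. The operator has kernel
\[
K(z-w-x)e^{i(\Phi(x,z-w)+\Phi(z-w,z))}-K(z-x)e^{i\Phi(x,z)}.
\]
Since $\Phi(z,z)=0$, this kernel is $O((1+\Lambda)|w|)$. It has bounded support, so the norm obeys the same bound.

Now let $\Lambda\ge1$, and let $T$ be the operator with kernel $\mathbf 1_{\{|x|\le1\}}K(z-x)e^{i\Phi(x,z)}$. Every monomial of $\Phi$ has degree $1$ or $2$ in each of $x$ and $z$. Hence, for some $\beta\ne0$, the coefficient $Q(x)$ of $z^\beta$ in $\Phi$ satisfies $\|Q\|\ge\Lambda$. By Lemma \ref{vdc}, the kernel of $TT^*$ is $O((1+|Q(x)-Q(\tilde x)|)^{-1/2})$. By the same lemma, for fixed $\tilde x$ the set where $|Q(x)-Q(\tilde x)|\le\Lambda^{1/2}$ has measure $O(\Lambda^{-1/4})$. Schur's test gives $\|T\|\lesssim\Lambda^{-1/8}$.

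As $U(w)$ is unitary, the norm in question is also $O(\Lambda^{-1/8})$. The smaller of the two bounds is $O(|w|^{1/9})$.
\end{proof}

Fix $j\ge1$. Define $R_l:L^2(G)\to L^2([0,1]\times G)$ by $R_lf(\rho,\cdot)=B_{j,l+\rho}f$. Since $\int\psi=0$, inequality \eqref{modulus} gives $\|R_l\|\lesssim2^{-j\alpha}$.

We have $B_{j,0}=U(K)$ with $K$ supported in $\{|y|\le3\}$ and $\|K\|_{C^1}\lesssim2^{2j}$. For $\rho\le0$, the operator $B_{j,\rho}$ is an integral of $U(w)-I$ against a measure of total variation $O(1)$ on $\{|w|\le e^{\rho+1}\}$. Lemma \ref{holder}, dilation and self-adjointness therefore yield
\[
\|B_{j,\rho}B_{j,\rho'}\|\lesssim2^{2j}e^{-|\rho-\rho'|/9},\qquad\rho,\rho'\in\R.
\]
The operator $R_lR_m^*$ has kernel $B_{j,l+\rho}B_{j,m+\rho'}$ on $[0,1]^2$. Hence
\[
\|R_lR_m^*\|\lesssim\min\{2^{-2j\alpha},\,2^{2j}e^{-|l-m|/9}\},
\]
and Schur's test in $l,m$ shows that
\begin{equation}\label{square}
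\int_\R\|B_{j,\rho}f\|_2^2\,d\rho=\sum_l\|R_lf\|^2\lesssim j2^{-2j\alpha}\|f\|_2^2.
\end{equation}
The operator $2^{-j}\partial_\rho B_{j,\rho}$ has the same form as $B_{j,\rho}$, with $-\psi'$ in place of $\psi$, so it also satisfies \eqref{square}. The Sobolev inequality $\sup|F|^2\le2^j\int|F|^2+2^{-j}\int|F'|^2$ now gives
\begin{equation}\label{L2}
\|\M_jf\|_2\lesssim j^{1/2}2^{j(1/2-\alpha)}\|f\|_2.
\end{equation}

Finally let $1+2/k<p<2$. We interpolate \eqref{Lr} and \eqref{L2} with $1/p=(1-\theta)/r+\theta/2$ and obtain
\[
\|\M_jf\|_p\lesssim j^{1/2}2^{j(1-\theta(1/2+\alpha))}\|f\|_p.
\]
As $r\to1$ and $\alpha\to k/4$, the number $1-\theta(1/2+\alpha)$ tends to $1-(1-1/p)(k+2)/2$, which is negative. For suitable $r$ and $\alpha$ the bounds are thus summable in $j\ge1$, and $\M_0$ is covered by \eqref{Lr}. Interpolation with the trivial $L^\infty$ bound gives the exponents $p\ge2$. This proves Theorem \ref{upper}.

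\section{Proof of Theorem \ref{osc}}
In this section we write $x=x_0+x'$ and $z=z_0+z'$, with $x_0,z_0\in W^\perp$ and $x',z'\in W$. Put
\[
\Psi_\nu(x,z)=\nu|x-z|^2+\Phi(x,z).
\]
Freezing $x_0$ and $z_0$ gives operators on $L^2(W)$,
\begin{equation}\label{frozen}
P_{\nu,x_0,z_0}g(x'):=\int_We^{i\Psi_\nu(x_0+x',z_0+z')}a(x_0+x',z_0+z')g(z')\,dz'.
\end{equation}
They vanish unless $x_0$ and $z_0$ lie in a fixed ball $B\subset W^\perp$. All constants below depend only on $d$ and $a$.

The part of the phase in \eqref{frozen} that is cubic in $(x',z')$ equals $c(x'+z',x',z')$, which is zero. The phase is therefore a polynomial of degree at most two in $(x',z')$. Let $C_{\nu,x_0,z_0}$ be its mixed Hessian. This is a $k\times k$ matrix which depends affinely on $(x_0,z_0)$. From \eqref{Phi} and the antisymmetry of $b$ and $c$ we obtain, for every vector $v$,
\begin{equation}\label{hess}
\begin{aligned}
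(v\cdot\nabla_x)(v\cdot\nabla_z)\Psi_\nu(x,z)&=-2\nu|v|^2+c(v,x-z,v),\\
(v\cdot\nabla_z)^2\Psi_\nu(x,z)&=2\nu|v|^2+2c(v,x,v).
\end{aligned}
\end{equation}
We measure the size of a $k\times k$ matrix $C$ with singular values $s_1,\dots,s_k$ by
\[
D(C):=\det(I+C^*C)^{1/2}=\prod_{i=1}^k(1+s_i^2)^{1/2}.
\]
Theorem \ref{osc} is a consequence of the next two lemmas.

\begin{lem}\label{block}
For all values of the parameters,
\begin{align}
\|P_{\nu,x_0,z_0}\|&\lesssim D(C_{\nu,x_0,z_0})^{-1/2},\label{block1}\\
\|P_{\nu,x_0,z_0}P_{\tilde\nu,\tilde x_0,z_0}^*\|&\lesssim(1+|\nu-\tilde\nu|)^{-k/2}.\label{block2}
\end{align}
\end{lem}

\begin{lem}\label{thin}
For $|\nu|\ge\mu\ge2$,
\[
\sup_{x_0\in B}\int_BD(C_{\nu,x_0,z_0})^{-1/k}\,dz_0+\sup_{z_0\in B}\int_BD(C_{\nu,x_0,z_0})^{-1/k}\,dx_0\lesssim\frac{\log\mu}\mu.
\]
\end{lem}

Let us first deduce the theorem. Put $I_\mu=\{\nu:\mu\le|\nu|\le2\mu\}$ and $\mathcal Tf(\nu,x)=T_\nu f(x)$. On $L^2(I_\mu\times B;L^2(W))$, the operator $\mathcal T\mathcal T^*$ has the operator valued kernel
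\[
\mathcal K(\nu,x_0;\tilde\nu,\tilde x_0)=\int_BP_{\nu,x_0,z_0}P_{\tilde\nu,\tilde x_0,z_0}^*\,dz_0.
\]
We estimate the integrand once by applying \eqref{block1} to both factors, and once by \eqref{block2}. The geometric mean with weights $2/k$ and $1-2/k$ gives
\[
\|\mathcal K\|\lesssim(1+|\nu-\tilde\nu|)^{1-k/2}\int_BD(C_{\nu,x_0,z_0})^{-1/k}D(C_{\tilde\nu,\tilde x_0,z_0})^{-1/k}\,dz_0.
\]
Integrate first in $\tilde x_0$ and then in $z_0$, using Lemma \ref{thin} each time. Since $k\le4$,
\[
\int_{I_\mu}\int_B\|\mathcal K\|\,d\tilde x_0\,d\tilde\nu\lesssim\frac{(\log\mu)^2}{\mu^2}\int_{I_\mu}(1+|\nu-\tilde\nu|)^{1-k/2}\,d\tilde\nu\lesssim\mu^{-k/2}(\log\mu)^3.
\]
The function $\|\mathcal K\|$ is symmetric, so Schur's test bounds $\|\mathcal T\mathcal T^*\|$ by the same quantity. This is \eqref{oscest}.

It remains to prove the two lemmas. The first rests on the following standard estimate.

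\begin{lem}\label{quadratic}
Let $q(x,z)$ be a real polynomial of degree at most two on $\R^k\times\R^k$, with mixed Hessian $C$, and let $\eta\in C_0^\infty(\R^{2k})$. The operator $P$ with kernel $\eta e^{iq}$ satisfies $\|P\|_{2\to2}\lesssim D(C)^{-1/2}$. The constant depends only on $k$, the diameter of the support of $\eta$, and $\|\eta\|_{C^{k+1}}$.
\end{lem}

\begin{proof}
Put $h=x-\tilde x$. Up to a factor of modulus one, the kernel of $PP^*$ is the Fourier transform of $\eta(x,\cdot)\overline{\eta(\tilde x,\cdot)}$ at $-C^*h$. It vanishes unless $|h|\lesssim1$, so it is $O((1+|h|^2+|C^*h|^2)^{-(k+1)/2})$. The integral of this function in $h$ is a constant multiple of $D(C)^{-1}$, and Schur's test applies.
\end{proof}

\begin{proof}[Proof of Lemma \ref{block}]
Inequality \eqref{block1} is Lemma \ref{quadratic}. The kernel of the operator in \eqref{block2} is an integral over $z'\in W$ with phase
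\[
\Theta=\Psi_\nu(x_0+x',z_0+z')-\Psi_{\tilde\nu}(\tilde x_0+\tilde x',z_0+z').
\]
In this integral we substitute
\[
z'=\zeta-\tfrac12(x'+\tilde x').
\]
The new variable $\zeta$ ranges over a bounded set, so by Minkowski's inequality we may fix it. We are left with an operator in the variables $(x',\tilde x')$ of the kind considered in Lemma \ref{quadratic}, with uniform bounds on the amplitude.

Let $E$ be its mixed Hessian. Put $n=\nu-\tilde\nu$ and $S(v)=c(v,x_0-\tilde x_0,v)$. The chain rule and \eqref{hess} give, for $v\in W$,
\[
v\cdot Ev=-\tfrac12\bigl(-2n|v|^2+S(v)\bigr)+\tfrac14\bigl(2n|v|^2+2S(v)\bigr)=\tfrac32n|v|^2.
\]
The terms containing $c$ have cancelled. Hence $|Ev|\ge\frac32|n||v|$, and so $D(E)\gtrsim(1+|n|)^k$. Now \eqref{block2} follows from Lemma \ref{quadratic}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{thin}]
In either integral, use polar coordinates in $W^\perp$ centered at the variable that is held fixed. Along each ray the matrix has the form $C_0+rC_1$, where $C_0$ is its value at $x_0=z_0$. By \eqref{hess} we have $v\cdot C_0v=-2\nu|v|^2$, and so $|C_0v|\ge\mu|v|$. With $R$ the diameter of $B$, it suffices to prove that
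\begin{equation}\label{ray}
\int_0^RD(C_0+rC_1)^{-1/k}\,dr\lesssim\frac{\log\mu}\mu
\end{equation}
uniformly in $C_1$.

Let $N=C_0^{-1}C_1$ have complex eigenvalues $n_1,\dots,n_k$. Since $|(C_0+rC_1)v|\ge\mu|(I+rN)v|$ for all $v$, we have
\[
D(C_0+rC_1)\ge D(L),\qquad L=\mu(I+rN).
\]
By the Cauchy--Binet formula, $D(L)^2$ is the sum of the squared moduli of all minors of $L$, including the empty minor $1$. Conjugation by a unitary matrix preserves $D(L)$, so we may take $L$ triangular. Keeping only the principal minors, we get
\[
D(L)^2\ge\prod_{i=1}^k(1+\mu^2|1+rn_i|^2).
\]
By the inequality of arithmetic and geometric means,
\[
D(C_0+rC_1)^{-1/k}\lesssim\sum_{i=1}^k(1+\mu|1+r\operatorname{Re}n_i|)^{-1}.
\]
Consider one term and put $m=|\operatorname{Re}n_i|$. If $m\le1/(2R)$, its integral over $[0,R]$ is at most $2R/\mu$. Otherwise its integral is at most
\[
\frac{2\log(1+\mu mR)}{\mu m}\le\frac{4R\log(1+\mu/2)}{\mu},
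\]
because the left side decreases in $m$. This proves \eqref{ray}, and completes the proof of Theorem \ref{osc}.
\end{proof}

\section{Necessary Conditions}
We construct the counterexamples on spaces on which the groups act. Consider vector fields on $\R^d\times\R^m$ of the triangular form
\begin{equation}\label{tri}
X_i=\partial_{x_i}+\sum_{l=1}^mP_{il}(x,u_1,\dots,u_{l-1})\,\partial_{u_l},\qquad1\le i\le d,
\end{equation}
with polynomial coefficients. Give the $x_i$ weight $1$ and the $u_l$ rapidly increasing weights. Then each $X_i$ lowers the weighted degree of polynomials, so the $X_i$ generate a nilpotent Lie algebra. Its elements are complete and divergence free.

Let $G$ be a stratified group of rank $d$, and suppose that the map from an orthonormal basis of $V_1$ to $X_1,\dots,X_d$ extends to a homomorphism of Lie algebras. This holds for $G=F_{d,s}$ whenever all brackets of $s+1$ of the fields vanish. Then $G$ acts on $\R^{d+m}$ from the right and preserves Lebesgue measure. The point $\xi\cdot\exp y$ is the image of $\xi$ under the time one flow of $\sum y_iX_i$. Put
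\[
\mathcal NF(\xi):=\sup_{0<t\le4}\int_{S^{d-1}}F(\xi\cdot\exp(t\omega))\,d\sigma(\omega).
\]
The following lemma is the transference argument of Calder\'on \cite{Ca}.

\begin{lem}\label{transfer}
If $\M$ is bounded on $L^p(G)$, $p<\infty$, then $\|\mathcal NF\|_p\lesssim\|F\|_p$ for all lower semicontinuous $F\ge0$.
\end{lem}

\begin{proof}
By monotone convergence we may assume that $F\in C_0^\infty$. Fix a nonempty bounded open set $\Omega\subset G$. Choose $\eta\in C_0^\infty(G)$ equal to $1$ on $\Omega\cdot\exp\{y\in V_1:|y|\le4\}$, and put $f_\xi(g)=\eta(g)F(\xi\cdot g)$. For $g\in\Omega$ we have $\mathcal NF(\xi\cdot g)\le\M f_\xi(g)$. Integration in $g$ and $\xi$ gives $|\Omega|\,\|\mathcal NF\|_p^p\lesssim\|\eta\|_p^p\|F\|_p^p$.
\end{proof}

From now on we again write $x=(x_1,x')\in\R\times\R^{d-1}$, and $z=x+y$.

\begin{proof}[Proof of Theorem \ref{lower}]
Both $E_d$ and $F_{d,s}$, $s\ge3$, act through the fields \eqref{engel}, by
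\begin{equation}\label{act}
(x,u)\cdot\exp y=\Bigl(z,\ u+\frac{y_1}3\bigl(|x'|^2+x'\cdot z'+|z'|^2\bigr)\Bigr).
\end{equation}
Let $\varrho$ be the distance to the compact submanifold
\[
\Gamma=\{(z,u):z_1=0,\ |z'|=1,\ u=0\},
\]
which has codimension three. Put $F=\varrho^{-2}/\log(1/\varrho)$ where $\varrho<1/2$, with $F=\infty$ on $\Gamma$, and put $F=0$ elsewhere. Then $F\in L^p$ for $1\le p\le3/2$. We claim that $\mathcal NF=\infty$ on the open set where
\[
1<x_1<2,\qquad1<|x'|<2,\qquad\bigl|3u/x_1-|x'|^2-1\bigr|<|x'|.
\]

Fix such a point. Since $d-1\ge2$, there is a unit vector $e\in\R^{d-1}$ with $x'\cdot e=3u/x_1-|x'|^2-1$, and $e$ is not parallel to $x'$. Put $y^0=(-x_1,e-x')$ and $t=|y^0|<4$. By \eqref{act}, the point $(x,u)\cdot\exp y^0$ lies on $\Gamma$.

On the sphere $|y|=t$ we have $|y'|^2=t^2-y_1^2$. Hence $z_1$, $|z'|^2$ and the last coordinate in \eqref{act} are polynomials in the two quantities
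\[
\ell(y)=(y_1,\ x'\cdot y').
\]
It follows that $\varrho((x,u)\cdot\exp y)\lesssim|\ell(y)-\ell(y^0)|$ on this sphere. The vectors $(1,0)$, $(0,x')$ and $y^0$ are linearly independent, so the restriction of $\ell$ to the sphere is a submersion at $y^0$. Thus, for some $\varepsilon>0$,
\[
\mathcal NF(x,u)\gtrsim\int_{\{w\in\R^2:|w|<\varepsilon\}}\frac{dw}{|w|^2\log(1/|w|)}=\infty.
\]
The theorem follows from Lemma \ref{transfer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}(a)]
Put $j=s-2$. For a polynomial $w$ of degree at most $j-1$, take
\[
X_1=\partial_{x_1}+w(x_1)|x'|^2\partial_u,\qquad X_i=\partial_{x_i}\quad(2\le i\le d).
\]
The coefficient of $\partial_u$ has degree at most $s-1$, so brackets of length $s+1$ vanish and $F_{d,s}$ acts. If $|y|=t$, the last coordinate of $(x,u)\cdot\exp y$ is
\[
u+y_1\int_0^1w(x_1+ry_1)\bigl(r|z'|^2+(1-r)|x'|^2-r(1-r)(t^2-y_1^2)\bigr)\,dr.
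\]
When $x$ and $t$ are bounded and $|z_1|<\delta$, this equals
\begin{equation}\label{last}
u+\alpha(x_1)|z'|^2+\beta(x_1)|x'|^2-\gamma(x_1)(t^2-x_1^2)+O(\delta),
\end{equation}
where
\[
(\alpha,\beta,\gamma)(x_1)=-x_1\int_0^1w((1-r)x_1)\,\bigl(r,\ 1-r,\ r(1-r)\bigr)\,dr.
\]
For $w(r)=r^{l-1}$ we find
\[
\alpha(x_1)=-\frac{x_1^l}{l(l+1)},\qquad\gamma(x_1)=-\frac{x_1^l}{(l+1)(l+2)}.
\]
By linearity, $\alpha$ can be any polynomial of degree at most $j$ that vanishes at $0$, and in all cases $\gamma(1)=\int_0^1r^2\alpha'(r)\,dr$. We choose $w$ so that $\alpha(x_1)=1-(1-x_1)^j$. Then $\gamma(1)>0$.

For a large constant $C$ and small $\delta$, let $F$ be the characteristic function of
\[
\{(z,u):|z_1|<\delta,\ |z'|<5,\ |u-|z'|^2|<C\delta\}.
\]
Then $\|F\|_p^p\approx\delta^2$. Consider the points $(x,u)$ such that $|x_1-1|\le\delta^{1/j}$, $|x'|\le1$ and
\[
u+\beta(x_1)|x'|^2=\gamma(x_1)(t^2-x_1^2)\quad\text{for some }t\in[2,3].
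\]
They form a set of measure $\approx\delta^{1/j}$. For such a point and this $t$, the directions $\omega$ with $|x_1+t\omega_1|<\delta$ have measure $\approx\delta$. For these directions \eqref{last} equals $|z'|^2+O(\delta)$. Therefore $\mathcal NF(x,u)\gtrsim\delta$, and Lemma \ref{transfer} gives $\delta^{p+1/j}\lesssim\delta^2$. Letting $\delta\to0$, we obtain $p\ge2-1/j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}(b)]
Fix an integer $K\ge3$. On $\R^4$, with coordinates $\xi=(x_1,x_2,v,u)$, we take
\[
X_1=\partial_{x_1}+P(x_1,x_2)\partial_v+Q(x_1,x_2,v)\partial_u,\qquad X_2=\partial_{x_2},
\]
with polynomials $P,Q$ to be chosen. These fields have the form \eqref{tri}, so $F_{2,s}$ acts for large $s$.

Let $y=t(\cos\theta,\sin\theta)$, and suppose that $\xi$, $t-1$ and $\theta$ are $O(\rho)$, with $\rho$ small. The segment from $x$ to $z$ lies on the line $r\mapsto(r,a+mr)$, where $m=\tan\theta$ and $a=x_2-mx_1$. We have $\xi\cdot\exp y=(z,v+J_1,u+J_2)$, with
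\[
J_1=\int_{x_1}^{z_1}P(r,a+mr)\,dr,\qquad J_2=\int_{x_1}^{z_1}Q\Bigl(r,a+mr,v+\int_{x_1}^rP(r',a+mr')\,dr'\Bigr)dr.
\]
We regard $J_1$ and $J_2$ as functions of $(x_1,z_1,a,m,v)$ near $(0,1,0,0,0)$. We claim that $P$ and $Q$ can be chosen so that
\begin{align}
J_1&=\tfrac12\log(1+m^2)+O(\rho^K),\label{J1}\\
J_2&=ax_1+\tfrac12mx_1^2-\tfrac12e^{2v}(m-\arctan m)+O(\rho^K).\label{J2}
\end{align}

The proof of the claim uses two observations. First, let $\kappa(r,a,m)$ be a positive smooth function. As $R$ runs over the smooth functions supported in the strip $1/3\le x_1\le2/3$, the integral
\[
\int\kappa(r,a,m)R(r,a+mr)\,dr
\]
attains every Taylor polynomial of degree less than $K$ at $(a,m)=(0,0)$. Indeed, $R=w(x_1)x_2^l/\kappa(x_1,0,0)$ produces $\int w(r)(a+mr)^l\,dr+O(\rho^{l+1})$. By prescribing the moments of $w$ we can make the main term any homogeneous polynomial of degree $l$, and we proceed by induction on $l$.

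Second, the Taylor polynomial of $J_1$ of degree less than $K$ is a continuous linear function of $P$, for the $C^K$ norm on a large ball, with values in a finite dimensional space. Polynomials are dense in $C^K$. Hence any value attained by a smooth $P$ is also attained by a polynomial. The same holds for $J_2$ as a function of $Q$, once $P$ is fixed.

These observations, with $\kappa=1$, give a polynomial $P$ satisfying \eqref{J1}. Put $V(r,a,m)=\int_0^rP(r',a+mr')\,dr'$. Comparing \eqref{J1} at $x_1$ and at $0$, we see that $V(x_1,a,m)=O(\rho^K)$. Choose a smooth function $\chi$ which equals $1$ near $0$, vanishes near $1$, and satisfies $\int_0^1\chi(r)\,dr=\int_0^1r\chi(r)\,dr=0$. For $Q=-\chi(x_1)x_2+e^{2v}R(x)$ we then get
\[
J_2=ax_1+\tfrac12mx_1^2+e^{2v}\int e^{2V(r,a,m)}R(r,a+mr)\,dr+O(\rho^K).
\]
The first observation, with $\kappa=e^{2V}$, gives a smooth $Q$ satisfying \eqref{J2}. The second replaces it by a polynomial. This proves the claim.

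Now put $H(\xi)=u+e^vx_1$. By \eqref{J1} and \eqref{J2}, we have $H(\xi\cdot\exp y)=H_0(\xi,t,\theta)+O(\rho^K)$, where
\[
H_0=u+x_1x_2+e^v\Bigl(t+\frac{x_1}{\cos\theta}\Bigr)-\frac12x_1^2\tan\theta-\frac12e^{2v}(\tan\theta-\theta).
\]
Differentiation gives
\begin{equation}\label{cusp}
\partial_\theta H_0=-\frac{(x_1-e^v\sin\theta)^2}{2\cos^2\theta}.
\end{equation}
For $|\xi|\le\rho$, let $\theta_0=\arcsin(e^{-v}x_1)=O(\rho)$, and choose $t=1+O(\rho)$ with $H_0(\xi,t,\theta_0)=1$. If $|\theta-\theta_0|\le\rho^{K/3}$, then \eqref{cusp} gives $H_0=1+O(\rho^K)$. For these $\theta$, the point $\xi\cdot\exp y$ lies in the set
\[
\{\zeta\in\R^4:|\zeta-(1,0,0,0)|<C\rho,\ |H(\zeta)-1|<C\rho^K\},
\]
which has measure $O(\rho^{K+3})$. Let $F$ be its characteristic function. Then $\mathcal NF\gtrsim\rho^{K/3}$ on the ball $|\xi|\le\rho$, and Lemma \ref{transfer} gives
\[
\rho^{pK/3+4}\lesssim\rho^{K+3}.
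\]
Hence boundedness on $L^p(F_{2,s})$ forces $p\ge3-3/K$. Since $K$ is arbitrary, the proof is complete.
\end{proof}

\end{document}
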